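\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ress}{r_{\mathrm{ess}}}

\begin{document}

\title{Positive Commutators, One Eigenvalue at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drnov\v sek proved that if bounded operators on a Banach lattice satisfy $AB\ge BA\ge 0$ and $AB$ is power-compact, then $AB-BA$ is quasi-nilpotent and ideal-triangularizable. We give a short proof whose only prerequisites are Riesz--Schauder theory and the Krein--Rutman theorem. Its main step is a finite induction on the number of large eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

All operators in this note are bounded, and $r(T)$ is the spectral radius of $T$ (equal to $0$ on the zero space). We call $T$ \emph{power-compact} when one of its powers is compact. Scalars are complex; real Banach lattices are covered by complexification.

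An operator on a Banach lattice $E$ is \emph{positive} when it maps the cone $E^+$ into itself. We write $x>0$ for $x\in E^+\setminus\{0\}$. An operator is \emph{ideal-irreducible} when $\{0\}$ and $E$ are its only invariant closed ideals. It is \emph{ideal-triangularizable} when some maximal chain of closed ideals of $E$ consists of invariant ones.

Bra\v ci\v c, Drnov\v sek, Farforovskaya, Rabkin and Zem\'anek \cite{BDFRZ} showed that a positive commutator of two positive compact operators is quasi-nilpotent, and asked whether one compact factor suffices. Gao \cite{Ga} and Drnov\v sek \cite{Dr} independently proved that it does. The latter obtained a more general statement \cite[Theorem 3.1]{Dr}, in which the factors need not be positive.

\begin{thm}\label{commutator}
Suppose that operators $A$ and $B$ on a Banach lattice satisfy $AB\ge BA\ge 0$, with $AB$ power-compact. Then $AB-BA$ is quasi-nilpotent and ideal-triangularizable.
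\end{thm}

The proof in \cite{Dr} compares the multiplicities of eigenvalues of $AB$ and $BA$ along a possibly uncountable chain of ideals. It rests on an extension to power-compact operators of Ringrose's theorem and of its multiplicity formula. It also invokes Marek's comparison theorem \cite{Ma}, the Aliprantis--Burkinshaw domination theorem, and de Pagter's theorem \cite{Pa}.

We keep Drnov\v sek's idea of counting multiplicities, but look only at the largest eigenvalue. One eigenvector and one eigenfunctional produce a diagonal block which carries this eigenvalue and on which the two operators agree. Deleting the block gives quasi-nilpotence by induction. Ringrose's theory, the comparison theorem and the domination theorem are not needed. For triangularizability we use a variant of de Pagter's theorem, which we prove in full.

\section{Preliminaries}

Let $M$ be a closed invariant subspace of an operator $T$ on a Banach space $X$. The restriction and the quotient operator are denoted by $T_M$ and $T_{X/M}$. They are power-compact whenever $T$ is, and in all cases
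\begin{equation}\label{radius}
r(T)=\max\{r(T_M),r(T_{X/M})\}.
\end{equation}
Indeed, Gelfand's formula gives one inequality, and $\lambda-T$ is invertible if both operators it induces are.

For power-compact $T$ and $\lambda\ne0$, put
\[
G(T,\lambda)=\bigcup_{n\ge1}\ker(\lambda-T)^n,\qquad m(T,\lambda)=\dim G(T,\lambda).
\]
By Riesz--Schauder theory, the \emph{multiplicity} $m(T,\lambda)$ is finite and the ranges of $(\lambda-T)^n$ are eventually constant. The nonzero points of the spectrum are poles of the resolvent and can accumulate only at $0$.

Both parts of the next lemma are standard. The first is the principle of related operators \cite[3.3.3]{Pi}.

\begin{lem}\label{mult}
Let $\lambda\ne0$.
\begin{enumerate}
\item[(a)] If $AB$ is power-compact, then so is $BA$, and $m(AB,\lambda)=m(BA,\lambda)$.
\item[(b)] If $T$ is power-compact and $M$ is a closed invariant subspace, then $m(T,\lambda)=m(T_M,\lambda)+m(T_{X/M},\lambda)$.
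\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $(BA)^{n+1}=B(AB)^nA$. The operator $B$ maps $G(AB,\lambda)$ into $G(BA,\lambda)$, and it does so injectively because $Bx=0$ implies $(\lambda-AB)^nx=\lambda^nx$. Now interchange $A$ and $B$.

(b) The quotient map sends $G(T,\lambda)$ into $G(T_{X/M},\lambda)$ with kernel $G(T_M,\lambda)$. To see that it is onto, let $x+M\in G(T_{X/M},\lambda)$. For large $n$, the operator $U=(\lambda-T)^n$ satisfies $Ux\in M$ and $U(M)=U^2(M)$. Hence $U^2x=U^2y$ for some $y\in M$, and $x-y\in G(T,\lambda)$.
\end{proof}

Recall that if $0\le S\le T$, then $r(S)\le r(T)$ and every $T$-invariant ideal is $S$-invariant. Also, if a positive operator $T$ maps a set of positive vectors into a closed ideal $L$, then it maps the closed ideal they generate into $L$, since $\{y:T|y|\in L\}$ is a closed ideal. We use these facts without comment.

We need the Krein--Rutman theorem in the following form.

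\begin{thm}\label{KR}
If $T$ is a positive power-compact operator on a Banach lattice and $r=r(T)>0$, then there are a vector $x>0$ and a functional $f>0$ such that $Tx=rx$ and $f\circ T=rf$.
\end{thm}

Its usual proof is brief. By positivity, $r$ lies in the spectrum, so it is a pole, of order $p$ say. The operator $Q=\lim_{\lambda\downarrow r}(\lambda-r)^p(\lambda-T)^{-1}$ is nonzero and positive, and $TQ=QT=rQ$. One takes $x$ and $f$ in the ranges of $Q$ and $Q^*$.

The last lemma is used only for triangularizability. It is a variant of de Pagter's theorem \cite{Pa} and, like that theorem, is proved by adapting Hilden's iteration \cite{Mi}.

\begin{lem}\label{irreducible}
Let $0\le C\le T$ be operators on a Banach lattice $E$, where $T$ is power-compact and ideal-irreducible and $\|T\|<1$. If $(1-T)^{-1}C$ is quasi-nilpotent, then $C=0$.
\end{lem}

\begin{proof}
Put $R=(1-T)^{-1}=\sum_{j\ge0}T^j$, and choose $k$ so that $K=T^kC$ is compact. Suppose that $Cu\neq0$ for some $u>0$. The invariant closed ideal $\{y:T|y|=0\}$ is then proper, hence zero, so $Ku\ne0$. Choose $\delta>0$ with $\delta\|K\|<\|Ku\|$; in particular, $\delta<\|u\|$. Let
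\[
V=\{x\in E^+:\|u-x\|<\delta\}.
\]
The closure $Y$ of $K(V)$ is a compact subset of $E^+\setminus\{0\}$.

For $y\in Y$ we have $Ry>0$ and $TRy\le Ry$, so the ideal generated by $Ry$ is invariant and therefore dense. Since $0\le u-u\wedge nRy\le|u-z|$ whenever $|z|\le nRy$, it follows that $\|u-u\wedge nRy\|\downarrow0$ as $n\to\infty$. By Dini's theorem the convergence is uniform on $Y$. Thus, for some $n$, the map $x\mapsto u\wedge nRKx$ sends $V$ into itself.

Iterating this map from $u$, we see that every vector $(nRK)^ju$ dominates an element of $V$, and so has norm at least $\|u\|-\delta$. Hence $r(RK)\ge1/n$. This is impossible, as $0\le RK\le RC$.
\end{proof}

\section{Results}

By Lemma \ref{mult}(a), Theorem \ref{commutator} is the case $S=BA$, $T=AB$ of the following statement, which is also implicit in \cite{Dr}.

\begin{thm}\label{main}
Let $0\le S\le T$ be power-compact operators on a Banach lattice $E$ such that $m(S,\lambda)=m(T,\lambda)$ for every $\lambda>0$. Then $C=T-S$ is quasi-nilpotent and ideal-triangularizable.
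\end{thm}

\begin{proof}
After scaling, assume that $\|T\|\le1/2$, and put
\[
D=(1-T)^{-1}C=C+TC+T^2C+\cdots\ \ge\ C.
\]
Every closed $T$-invariant ideal is invariant under $S$, $C$ and $D$, and the formula for $D$ passes to restrictions and quotients.

\medskip
\noindent\emph{Quasi-nilpotence.}
Fix $\varepsilon>0$. We prove that $r(D)<2\varepsilon$, for all such pairs $S,T$ on all Banach lattices, by induction on the integer
\[
N(T)=\sum_{\lambda\ge\varepsilon}m(T,\lambda).
\]
Write $r=r(T)$. If $r<\varepsilon$, then $0\le D\le(1-T)^{-1}T$ gives $r(D)\le r/(1-r)<2\varepsilon$. By Theorem \ref{KR}, this covers the case $N(T)=0$.

Suppose that $r\ge\varepsilon$. Since $m(S,r)=m(T,r)>0$, we have $r(S)=r$, so Theorem \ref{KR} gives $x>0$ with $Sx=rx$. Let $J$ be the smallest closed $T$-invariant ideal containing $x$. Then $r\le r(S_J)\le r(T_J)\le r$, so the same theorem gives a functional $f>0$ on $J$ with $f\circ T_J=rf$. The set
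\[
I=\{y\in J:f(|y|)=0\}
\]
is a closed $T$-invariant ideal properly contained in $J$, and hence $x\notin I$. On the other hand $Cx\in I$, because $Cx\ge0$ and
\[
f(Cx)=f(Tx)-f(Sx)=rf(x)-rf(x)=0.
\]
The identity $Tx=rx+Cx$ now shows that $x+I$ is an eigenvector of $T_{J/I}$ for $r$. It also shows that the closed ideal generated by $I$ and $x$ is $T$-invariant, and therefore equals $J$. As $C$ maps both $I$ and $x$ into $I$, we get $C(J)\subseteq I$. Thus
\begin{equation}\label{block}
S_{J/I}=T_{J/I},\qquad D_{J/I}=0,\qquad m(T_{J/I},r)\ge1.
\end{equation}

Now delete the block $J/I$: let $S'$, $T'$, $D'$ be the operators induced by $S$, $T$, $D$ on the Banach lattice $I\oplus(E/J)$, with the maximum norm. Then $0\le S'\le T'$ are power-compact, $\|T'\|\le1/2$, and $D'=(1-T')^{-1}(T'-S')$. By Lemma \ref{mult}(b) and \eqref{block}, for every $\lambda>0$,
\[
m(T',\lambda)=m(T,\lambda)-m(T_{J/I},\lambda)=m(S,\lambda)-m(S_{J/I},\lambda)=m(S',\lambda),
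\]
and $N(T')<N(T)$. So \eqref{radius}, \eqref{block} and the induction hypothesis give $r(D)=r(D')<2\varepsilon$. This completes the induction. Since $\varepsilon$ was arbitrary, $r(C)\le r(D)=0$.

\medskip
\noindent\emph{Triangularizability.}
Take a chain $\cC$ that is maximal among chains of closed $T$-invariant ideals, and extend it to a maximal chain $\cD$ of closed ideals. Given $L\in\cD$, let $L_0$ be the closure of the union of the members of $\cC$ contained in $L$, and let $L_1$ be the intersection of those containing $L$. Both are closed $T$-invariant ideals, and every member of $\cC$ lies in $L_0$ or contains $L_1$. By maximality of $\cC$, no closed $T$-invariant ideal lies strictly between them, so $T_{L_1/L_0}$ is ideal-irreducible. Since $D_{L_1/L_0}$ is quasi-nilpotent by \eqref{radius}, Lemma \ref{irreducible} gives $C_{L_1/L_0}=0$. Therefore
\[
C(L)\subseteq C(L_1)\subseteq L_0\subseteq L,
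\]
and every member of $\cD$ is invariant under $C$.
\end{proof}

Pairing an eigenvector of $S$ with an eigenfunctional of $T$ is the usual way to prove comparison theorems for irreducible operators; see \cite{Ma} and \cite[Lemma 3.2]{Ga2}. Here the choice of $J$ and $I$ takes the place of irreducibility. Reduction by invariant ideals and quotients is a classical technique \cite[Chapter V]{Sc}, and the final completion of the chain follows \cite{Dr,Ga}.

For quasi-nilpotence alone, the induction can be run with $C$ in place of $D$. In that form it gives an estimate with no compactness assumption. Let $\ress$ denote the essential spectral radius.

\begin{prop}\label{essential}
If operators $A$ and $B$ on a Banach lattice satisfy $AB\ge BA\ge0$, then $r(AB-BA)\le\ress(AB)$.
\end{prop}

\begin{proof}
Put $\rho=\ress(AB)$. Call an operator \emph{admissible} if its resolvent is meromorphic on $\{|\lambda|>\rho\}$ and the coefficients of all principal parts have finite rank. Fredholm theory shows that $AB$ is admissible. So is $BA$, since $\lambda(\lambda-BA)^{-1}=1+B(\lambda-AB)^{-1}A$.

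A closed invariant subspace of an admissible operator is invariant under the resolvent for large $|\lambda|$, and hence, by analytic continuation, at all regular points with $|\lambda|>\rho$. Admissibility therefore passes to restrictions and quotients, as well as to finite direct sums. For admissible operators, the proof of Lemma \ref{mult} gives both multiplicity formulas when $|\lambda|>\rho$, and the proof of Theorem \ref{KR} applies when $r(T)>\rho$.

Fix $\varepsilon>\rho$ and run the induction above over admissible pairs $0\le S\le T$ having equal multiplicities at every $\lambda>\rho$, without scaling and with $C$ in place of $D$. If $r(T)<\varepsilon$, then $r(C)\le r(T)<\varepsilon$. Otherwise, deleting the block $J/I$ lowers $N(T)$ and preserves $r(C)$. Hence $r(AB-BA)<\varepsilon$.
\end{proof}

Equality holds in the standard example (see \cite{BDFRZ,Dr}) in which $B$ is the unilateral shift on $\ell^2$ and $A=B^*$. There $AB$ is the identity and $AB-BA$ is a projection of rank one.

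\end{document}
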